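# A short proof of the Bolthausen–Kistler variational principle by capping Boltzmann weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolthausen and Kistler computed the free energy of a random energy model whose Hamiltonian is an arbitrary continuous function of an empirical measure. We prove their theorem at full strength in about a page, starting from Sanov's theorem, as they do. To decide whether the partition function exceeds a given level, we cap each summand at that level and take one expectation. This expectation controls both tails, so no counting of configurations, second moment estimate or quenched large deviation principle is needed. We also give short proofs of their Parisi formula and their Poisson–Dirichlet limit.

## 1. Introduction

### The theorem

Let $S$ be a Polish space, and let $\mathcal M$ be the space of Borel probability measures on $S$ with the weak topology. Let $X_{\alpha,i}$, $\alpha,i\ge1$, be i.i.d. with law $\mu\in\mathcal M$. For a real function $\Phi$ of a measure, put

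$$
L_{N,\alpha}=\frac1N\sum_{i=1}^N\delta_{X_{\alpha,i}},\qquad
Z_N=2^{-N}\sum_{\alpha=1}^{2^N}e^{N\Phi(L_{N,\alpha})},\qquad
f_N=\frac1N\log Z_N .
$$

We write $\ell=\log 2$, $a\wedge b=\min(a,b)$ and $L_N=L_{N,1}$. The relative entropy $H(\nu)=H(\nu\mid\mu)$ equals $\int\log(d\nu/d\mu)\,d\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise.

**Theorem 1** (Bolthausen–Kistler [1, Theorem 2.1]). *Let $\Phi:\mathcal M\to\mathbb R$ be continuous, not necessarily bounded. Then, almost surely,*

$$
\lim_{N\to\infty}f_N=f:=\sup\{\Phi(\nu)-H(\nu):\ H(\nu)\le\ell\}.
$$

### Previous proofs

The random energy model is due to Derrida [4]. Early rigorous treatments are by Eisele [6] and by Olivieri and Picco [12]. Dorlas and Wedagedera [5] obtained its free energy from an almost sure, or *quenched*, large deviation principle (LDP). For Gaussian energies there is also a proof based on concentration and convexity, by Giardinà and Starr [7].

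The proofs I know that reach the generality of Theorem 1 all begin by counting the configurations that fall in small sets.

- **Bolthausen and Kistler [1]** choose small balls in $\mathcal M$ on which the two Sanov bounds agree. They estimate the mean and variance of the number of $L_{N,\alpha}$ in each ball. They then combine these estimates using exponential tightness and a finite cover. Kistler, Schmidt and Sebastiani [11] use the same method, and [2] gives a quenched Sanov theorem for a hierarchical version of the model.

- **Jana and Rao [9]**, and Jana's thesis [8], give the shortest earlier route that I know. They treat real energies satisfying an LDP with a convex rate function $I$, or a strictly quasi-convex one in [8]. First and second moments control the counts in intervals, with care taken at the level $I=\ell$. A general theorem [3, Theorem 4.1.11] turns these estimates into a quenched LDP. After a compact support argument, Varadhan's lemma gives the free energy. To reach Theorem 1 this way, one also contracts Sanov's theorem by $\Phi$ and checks the hypothesis on $I$.

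### What is new

The contribution is the proof. We replace the whole analysis of the disorder by two elementary inequalities for a single expectation (Lemma 2). What remains is to determine the sign of

$$
\min\{\Phi(\nu)-H(\nu)-t,\ \ \ell-H(\nu)\}.
$$

The two entries are the objective and the constraint in Theorem 1. The complete proof occupies Sections 2 and 3. It uses no occupation numbers, variances, covering of $\mathcal M$ or quenched LDP, and it does not quote Varadhan's lemma.

Sections 4 and 5 are not needed for Theorem 1. They prove the other three theorems of [1]. For unbounded linear Hamiltonians, Lemma 2 reduces the result to the law of large numbers and makes the continuity assumption of [1] unnecessary. We do not revisit the application in [1] to the "REM+Cavity" model.

The individual devices are classical. The quantity $\sum\mathbb E(W_\alpha\wedge1)$ is familiar from the convergence criterion for series of independent nonnegative variables [10]. The lower tail estimate is a Chernoff bound, and factorizing the Laplace transform of $Z_N$ goes back to Derrida [4]. The estimates in Section 3 are Laplace's method, as in Varadhan [15]. I have not seen these devices combined to prove Theorem 1.

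### The input

Besides Markov's inequality and the Borel–Cantelli lemma, we use only the following textbook result, which [1] also uses. It concerns a single i.i.d. sequence.

**Sanov's theorem** [3, §6.2]. *The function $H:\mathcal M\to[0,\infty]$ is convex, vanishes at $\mu$, and has compact sublevel sets. For open $O$ and closed $C$ in $\mathcal M$,*

$$
\liminf_N\frac1N\log\mathbb P(L_N\in O)\ge-\inf_O H,\qquad
\limsup_N\frac1N\log\mathbb P(L_N\in C)\le-\inf_C H .
$$

In particular, $H$ is lower semicontinuous and the number $f$ in Theorem 1 is finite.

## 2. Capping the weights

**Lemma 2.** *For each $N$, let $Y_{N,\alpha}$, $1\le\alpha\le2^N$, be independent copies of a real random variable $Y_N$. For $t\in\mathbb R$, put*

$$
f_N=\frac1N\log\Big(2^{-N}\sum_\alpha e^{NY_{N,\alpha}}\Big),\qquad
\lambda_N(t)=\mathbb E\,e^{N[(Y_N-t)\wedge\ell]} .
$$

*Then*

$$
\mathbb P(f_N\ge t)\le\lambda_N(t),\qquad
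\mathbb P(f_N<t)\le2e^{-\lambda_N(t)/2}. \tag{1}
$$

*Consequently, if $\lambda_N(t)$ decays exponentially in $N$ for every $t>f$ and grows exponentially for every $t<f$, where $f\in\mathbb R$, then $f_N\to f$ almost surely.*

**Proof.** Let

$$
W_\alpha=2^{-N}e^{N(Y_{N,\alpha}-t)},\qquad T=\sum_\alpha(W_\alpha\wedge1).
$$

Then $\mathbb ET=\lambda_N(t)$, and

$$
f_N\ge t\iff\sum_\alpha W_\alpha\ge1\iff T\ge1 .
$$

Indeed, if some $W_\alpha\ge1$, both sums are at least $1$. Otherwise they are equal.

Markov's inequality gives the first bound in (1). For the second, use independence and the inequality $2^{-u}\le1-u/2$ on $[0,1]$:

$$
\mathbb P(T<1)\le2\,\mathbb E\,2^{-T}
\le2\prod_\alpha\Big(1-\tfrac12\mathbb E(W_\alpha\wedge1)\Big)
\le2e^{-\lambda_N(t)/2}.
$$

The last assertion follows from Borel–Cantelli with $t=f\pm1/k$, $k\ge1$. ∎

## 3. Proof of Theorem 1

Apply Lemma 2 with $Y_{N,\alpha}=\Phi(L_{N,\alpha})$. Fix $t$, and let $\Psi=(\Phi-t)\wedge\ell$. This function is continuous, $\lambda_N(t)=\mathbb Ee^{N\Psi(L_N)}$, and

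$$
\Psi-H=(\Phi-H-t)\wedge(\ell-H). \tag{2}
$$

**If $t<f$, then $\lambda_N(t)$ grows exponentially.** Choose $\nu$ with $H(\nu)\le\ell$ and $\Phi(\nu)-H(\nu)>t$. Replace $\nu$ by $(1-\varepsilon)\nu+\varepsilon\mu$, whose entropy is at most $(1-\varepsilon)H(\nu)$. For small $\varepsilon>0$, continuity of $\Phi$ makes both entries in (2) positive at the new $\nu$.

Choose $u$ with $H(\nu)<u<\Psi(\nu)$. The open set $\{\Psi>u\}$ contains $\nu$, so Sanov's theorem gives

$$
\lambda_N(t)\ge e^{Nu}\,\mathbb P(\Psi(L_N)>u)\ge e^{N(u-H(\nu))-o(N)} .
$$

**If $t>f$, then $\lambda_N(t)$ decays exponentially.** The first entry in (2) is negative where $H\le\ell$, and the second is negative elsewhere. Thus $H-\Psi>0$ everywhere. This lower semicontinuous function has a positive minimum on the compact set $\{H\le1\}$, and it exceeds $1-\ell>0$ off that set. Hence $H\ge\Psi+2\delta$ on $\mathcal M$ for some $\delta>0$.

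For each integer $j$, Sanov's theorem for the closed set $\{\Psi\ge j\delta\}$ now gives

$$
\mathbb P(\Psi(L_N)\ge j\delta)\le e^{-N(j+2)\delta+o(N)}.
$$

Since $\Psi\le\ell$, rounding $\Psi$ up to a multiple of $\delta$ leaves a fixed finite sum:

$$
\lambda_N(t)\le e^{-N\delta}+\sum_{-1\le j\le\ell/\delta}e^{N(j+1)\delta}\,\mathbb P(\Psi(L_N)\ge j\delta)\le e^{-N\delta+o(N)} .
$$

Lemma 2 completes the proof. ∎

**Remark.** By (1), the proof also gives rates. For each $\varepsilon>0$ there is $c>0$ such that, for large $N$,

$$
\mathbb P(f_N\ge f+\varepsilon)\le e^{-cN},\qquad
\mathbb P(f_N<f-\varepsilon)\le\exp(-e^{cN}).
$$

## 4. Unbounded linear Hamiltonians and the Parisi formula

Let $\phi:S\to\mathbb R$ be measurable, and assume that

$$
\Gamma(s)=\log\int e^{s\phi}\,d\mu<\infty\qquad\text{for all }s\in\mathbb R.
$$

Take $\Phi(\nu)=\nu(\phi):=\int\phi\,d\nu$, so that $Y_{N,\alpha}=\frac1N\sum_{i\le N}\phi(X_{\alpha,i})$, and write $Y_N=Y_{N,1}$. This $\Phi$ need not be continuous. It is well defined when $H(\nu)<\infty$, by Young's inequality $ab\le e^a+b\log b-b$ with $a=|\phi|$ and $b=d\nu/d\mu$.

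Define

$$
dG_s=e^{s\phi-\Gamma(s)}\,d\mu,\qquad
h(s)=H(G_s)=s\Gamma'(s)-\Gamma(s).
$$

Under $G_s$, the function $\phi$ has mean $\Gamma'(s)$ and variance $\Gamma''(s)$. We have $h(0)=0$ and $h'(s)=s\Gamma''(s)$. Thus $h$ is strictly increasing on $[0,\infty)$, unless $\phi$ is $\mu$-a.s. constant, in which case $h\equiv0$.

Set $m=1$ if $h(1)\le\ell$. Otherwise let $m\in(0,1)$ be the unique solution of $h(m)=\ell$. In all cases,

$$
h(m)\le\ell,\qquad(1-m)(\ell-h(m))=0,\qquad h(s)<\ell\ \text{ for }0\le s<m. \tag{3}
$$

**Theorem 3** ([1, Theorems 2.2 and 2.3], stated there for continuous $\phi$). *Let $P(s)=(\Gamma(s)+\ell)/s-\ell$. Almost surely,*

$$
\lim_{N\to\infty}f_N=\max\{\nu(\phi)-H(\nu):H(\nu)\le\ell\}=\min_{0<s\le1}P(s).
$$

*The unique maximizer is $G_m$, and the minimum is attained at $m$.*

**Proof.** Let $H(\nu)\le\ell$ and $0<s\le1$. From $H(\nu\mid G_s)=H(\nu)-s\nu(\phi)+\Gamma(s)$ we obtain

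$$
s\big[P(s)-\big(\nu(\phi)-H(\nu)\big)\big]
=H(\nu\mid G_s)+(1-s)\big(\ell-H(\nu)\big). \tag{4}
$$

Both terms on the right are nonnegative. By (3), they vanish at $(s,\nu)=(m,G_m)$. For $s=m$, the first vanishes only if $\nu=G_m$. This proves all the variational assertions, with common value

$$
f=P(m)=\Gamma'(m)-h(m).
$$

It remains to check the hypotheses of Lemma 2.

*Let $t>f$.* Since $a\wedge b\le ma+(1-m)b$,

$$
\lambda_N(t)\le\mathbb E\,e^{Nm(Y_N-t)+N(1-m)\ell}=e^{-Nm(t-f)}. \tag{5}
$$

*Let $t<f$.* Choose $s\in(0,m)$ so close to $m$ that $\Gamma'(s)-h(s)>t$. Write $\mathbb P_s$ and $\mathbb E_s$ for probability and expectation when $X_{1,1},\dots,X_{1,N}$ are i.i.d. with law $G_s$. A change of measure gives

$$
\lambda_N(t)=\mathbb E_s\exp\big(N[(Y_N-t)\wedge\ell-sY_N+\Gamma(s)]\big).
$$

By Jensen's inequality and the law of large numbers in $L^1$,

$$
\frac1N\log\lambda_N(t)\ge\mathbb E_s[(Y_N-t)\wedge\ell]-h(s)
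\longrightarrow\big(\Gamma'(s)-h(s)-t\big)\wedge\big(\ell-h(s)\big).
$$

The limit is positive by the choice of $s$ and by (3). ∎

Identity (4) is a variant of the entropy identity used for uniqueness in [1]. Bound (5) is the counterpart of Guerra's fractional moment bound, reported in [1]. Here the Parisi minimum has an elementary source: the cap is a minimum, and

$$
a\wedge b=\min_{0\le s\le1}\big(sa+(1-s)b\big).
$$

## 5. The Gibbs weights

Keep the setting of Section 4 and suppose $m<1$. Let $\Xi=\sum_k\delta_{\xi_k}$ be a Poisson process on $(0,\infty)$ with intensity $w^{-m-1}dw$. Then $\zeta=\sum_k\xi_k$ lies in $(0,\infty)$ almost surely. The law of $\sum_k\delta_{\xi_k/\zeta}$ is the Poisson–Dirichlet law $\mathrm{PD}(m)$. Radon measures on $(0,\infty)$ carry the vague topology.

**Theorem 4** ([1, Theorem 2.4]). *Suppose that $m<1$ and that the law of $\phi$ under $\mu$ is non-lattice, that is, not concentrated on any set $a+b\mathbb Z$. Let*

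$$
\mathcal G_N(\alpha)=\frac{e^{NY_{N,\alpha}}}{\sum_{\alpha'}e^{NY_{N,\alpha'}}}.
$$

*Then $\sum_\alpha\delta_{\mathcal G_N(\alpha)}$ converges in law to $\mathrm{PD}(m)$.*

The proof in [1] uses an Edgeworth expansion and a separate truncation argument for the normalizing sum. We use the same centering and tilt, but treat the points and their sum in one Laplace transform. In place of the Edgeworth expansion we use the classical local limit theorem.

**Local limit theorem** (Stone [14]; see also Shepp [13]). *Let $R_N$ be a sum of $N$ i.i.d. centered non-lattice variables of variance $v^2\in(0,\infty)$. For every $b>0$,*

$$
\sup_x\Big|v\sqrt{2\pi N}\;\mathbb P\big(R_N\in(x,x+b]\big)-b\,e^{-x^2/(2v^2N)}\Big|\longrightarrow0 .
$$

**Proof of Theorem 4.** Put

$$
c_N=\sqrt{2\pi N\Gamma''(m)},\qquad
y_\alpha=N\big(Y_{N,\alpha}-\Gamma'(m)\big)+\frac{\log c_N}{m},
$$

and let $\Xi_N=\sum_\alpha\delta_{e^{y_\alpha}}$ and $\zeta_N=\sum_\alpha e^{y_\alpha}$. Since $h(m)=\ell$, changing measure gives

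$$
2^N\,\mathbb P(y_1\in dy)=e^{-my}\rho_N(dy),\qquad
\rho_N:=c_N\,\mathbb P_m(y_1\in\cdot\,).
$$

The measure $G_m$ is equivalent to $\mu$, so $\phi$ is non-lattice under $G_m$. As $\log c_N=o(\sqrt N)$, the local limit theorem shows that $\rho_N$ converges vaguely on $\mathbb R$ to Lebesgue measure. It also shows that $\sup_{N,x}\rho_N((x,x+1])<\infty$. Bounding the tails by sums over unit intervals, we get

$$
\int k\,d\rho_N\longrightarrow\int k(y)\,dy \tag{6}
$$

for every continuous $k$ that decays exponentially at $\pm\infty$.

Let $F$ be continuous on $(0,\infty)$, with $0\le F(w)\le Cw$ for some $C$. Then (6) applies to

$$
k(y)=\big(1-e^{-F(e^y)}\big)e^{-my}\le\big(Ce^{(1-m)y}\big)\wedge e^{-my},
$$

because $0<m<1$. By independence,

$$
\mathbb Ee^{-\Xi_N(F)}=\Big(1-2^{-N}\!\int k\,d\rho_N\Big)^{2^N}
\longrightarrow\exp\Big(-\!\int_0^\infty(1-e^{-F(w)})\,w^{-m-1}dw\Big)
=\mathbb Ee^{-\Xi(F)} .
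$$

Take $F(w)=g(w)+rw$, where $r\ge0$ and $g\ge0$ is continuous with compact support in $(0,\infty)$. This gives

$$
\mathbb Ee^{-\Xi_N(g)-r\zeta_N}\longrightarrow\mathbb Ee^{-\Xi(g)-r\zeta}. \tag{7}
$$

The cases $r=0$ and $g=0$ show that $\Xi_N\Rightarrow\Xi$ and $\zeta_N\Rightarrow\zeta$, since convergence of Laplace functionals or transforms to those of a limit implies convergence in law [10]. The pairs $(\Xi_N,\zeta_N)$ are therefore tight, and (7) identifies every subsequential limit as $(\Xi,\zeta)$.

Finally, dividing all points of a point measure by $z>0$ is jointly continuous in the measure and in $z$. Indeed, if $z_n\to z$, then $g(\cdot/z_n)\to g(\cdot/z)$ uniformly, with supports in one compact set. Since $\mathcal G_N(\alpha)=e^{y_\alpha}/\zeta_N$, the continuous mapping theorem finishes the proof. ∎
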